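\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\FL}{{\mathscr F\!L^1}}
\newcommand{\op}{\operatorname{op}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of semigroup generation on the torus]{A short proof of
semigroup generation for vector-valued pseudodifferential operators on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


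\begin{abstract}
By a theorem of Barraza Mart\'{\i}nez, Denk, Hern\'andez Monz\'on and Nau, a
parabolic operator-valued symbol on $\Z^n$ gives rise to an analytic semigroup on
$W_p^k(\T^n,E)$, for every Banach space $E$, all $p\in[1,\infty]$ and all
$k\in\N_0$. We give a short, self-contained proof under the same hypotheses. It
uses only symbol estimates in which the resolvent parameter does not appear. The
decay of the resolvent then follows from an algebraic identity, by absorbing the
low frequencies. The same argument covers the Besov spaces $B_{pq}^s(\T^n,E)$.
\end{abstract}

\keywords{Toroidal pseudodifferential operators, operator-valued symbols,
resolvent estimates, analytic semigroups}
\subjclass[2020]{35S05, 47D06, 42B15}

\maketitle

\section{Introduction}

This note deals with resolvent estimates for pseudodifferential operators on the
torus $\T^n=(\R/2\pi\Z)^n$ whose symbols are independent of $x$ and take values
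in $L(E)$, the bounded operators on a Banach space $E$. Such an operator $\op[a]$
multiplies the $\bk$-th Fourier coefficient by $a(\bk)$, and the regularity of
$a$ is measured by differences on $\Z^n$. For the scalar calculus and its
history, see Ruzhansky--Turunen \cite{RT10}.

If $E$ is a UMD space and $1<p<\infty$, then $L^p$-estimates can be obtained from
multiplier theorems with $R$-boundedness conditions, as in Arendt--Bu
\cite{AB02}. For general $E$, Amann treated multipliers on Besov spaces over
$\R^n$ in \cite{Am97} and elliptic differential operators in $L^p(\R^n,E)$ in
\cite{Am01}. Parabolic pseudodifferential operators in $W_p^k(\R^n,E)$ were
studied by Barraza Mart\'{\i}nez--Denk--Hern\'andez Monz\'on \cite{BDH14}.
Together with Nau, these authors proved in \cite{BDHN16}, Theorem~4.11, that for a
parabolic symbol $a$ of order $m>0$ the operator $-\op[a]$ generates an analytic
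semigroup on $W_p^k(\T^n,E)$, including the cases $p=1$ and $p=\infty$. Dyadic
kernel estimates for $x$-dependent symbols were later obtained by Barraza
Mart\'{\i}nez--Denk--Hern\'andez Monz\'on--Nendel \cite{BDHN18}, where an
application to semigroups is announced but not carried out.

The difficulty in the generation theorem is to show that the convolution kernel
belonging to $b_\lambda:=(a+\lambda)^{-1}$ has $L^1$-norm $O(|\lambda|^{-1})$.
For the $j$-th dyadic piece of this kernel, the usual parameter-dependent symbol
estimates give the bound $C(2^{jm}+|\lambda|)^{-1}$. This suffices for Besov
spaces, but summation over $j$ loses a factor $\log|\lambda|$. In \cite{BDHN16},
the loss is avoided by finer parameter-dependent estimates for the differences of
$b_\lambda$, a regularization of the kernel, and an analysis of lattice sums
which leads to a pointwise kernel bound (Lemmas~4.5, 4.6 and 4.8 there). The
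theory of toroidal Besov spaces is then used to identify the resolvent and to
reach $p=\infty$.

In the present note, we prove the same theorem (Theorem~\ref{thm:main} below)
without any of these steps. If $\psi_J$ is a smooth cut-off to the frequencies
$|\bk|\lesssim 2^J$, then $(a+\lambda)b_\lambda=1$ implies
\begin{equation}\label{eq:identity}
  \lambda b_\lambda=\psi_J-(\psi_Ja)\,b_\lambda+\lambda(1-\psi_J)b_\lambda .
\end{equation}
We take $2^{Jm}$ to be a small multiple of $|\lambda|$. Then the second term on
the right can be absorbed by the left-hand side, and the other two terms have
kernels which are bounded in $L^1$ (Proposition~\ref{prop:key}). All we need to
know about $b_\lambda$ is that it stays bounded as an ordinary symbol of order
$-m$. Thus no decay in $\lambda$ has to be tracked through any symbol estimate.

The contribution of this note is this use of \eqref{eq:identity}, which imitates
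the familiar absorption of lower-order terms in elliptic problems with parameter.
The remaining tools are known, and we include their proofs. Section~2 contains
Young's inequality in the form we need. In Section~3 we prove the standard
estimate for dyadic pieces of a symbol, versions of which appear in \cite{BDH14},
Lemma~2.3, and \cite{BDHN18}, Theorem~2.7, and sum it to obtain inequalities of
the classical Bernstein and Jackson type. Section~4 contains the generation
theorem. Apart from basic facts on Fourier series and Bochner integrals, we quote
only the textbook resolvent criterion for analytic semigroups.

\section{Toroidal Fourier multipliers with integrable kernels}

Let $E$ be a complex Banach space and $n\in\N$. We write $\|\cdot\|$ for the
norms of both $E$ and $L(E)$, identify scalars with multiples of the identity,
and set $\langle\bk\rangle:=(1+|\bk|^2)^{1/2}$. The torus is represented by
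$[-\pi,\pi]^n$ and carries the measure $(2\pi)^{-n}dx$.

A distribution $u\in\mathscr D'(\T^n,E):=L(C^\infty(\T^n),E)$ has the Fourier
coefficients $\hat u(\bk):=u(x\mapsto e^{-i\bk\cdot x})$. The map
$u\mapsto\hat u$ is a bijection onto the polynomially bounded functions
$\Z^n\to E$, with inverse given by
$u(\varphi)=\sum_\bk\hat\varphi(-\bk)\hat u(\bk)$. For polynomially bounded
$c\colon\Z^n\to L(E)$, we can therefore define $\op[c]$ on $\mathscr D'(\T^n,E)$
by
\[ (\op[c]u)^\wedge(\bk):=c(\bk)\hat u(\bk)\quad(\bk\in\Z^n). \]
These operators commute with derivatives and satisfy $\op[cd]=\op[c]\op[d]$.

For $k\in\N_0$ and $p\in[1,\infty]$, the Sobolev space $W_p^k(\T^n,E)$ consists
of the distributions $u$ whose derivatives $\partial^\alpha u$, $|\alpha|\le k$,
lie in the Bochner space $L^p(\T^n,E)$. Its norm is the $\ell^p$-norm of the
family $(\|\partial^\alpha u\|_{L^p})_{|\alpha|\le k}$.

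\begin{definition}
By $\FL$ we denote the space of all $c\colon\Z^n\to L(E)$ of the form $c=\hat K$
with $K\in L^1(\T^n,L(E))$, normed by $\|c\|_\FL:=\|K\|_{L^1(\T^n,L(E))}$.
\end{definition}

As $K$ is determined by $c$, this is a Banach space. Convergence in $\FL$ implies
pointwise convergence, since $\|c(\bk)\|\le\|c\|_\FL$.

\begin{lemma}\label{lem:young}
Let $c,d\in\FL$, $k\in\N_0$ and $p\in[1,\infty]$.

a) We have $cd\in\FL$ and $\|cd\|_\FL\le\|c\|_\FL\|d\|_\FL$.

b) The operator $\op[c]$ is bounded on $W_p^k(\T^n,E)$ with norm at most
$\|c\|_\FL$.
\end{lemma}

\begin{proof}
Let $c=\hat K$, and let $f$ be an $L^p$-function with values in $E$ or in $L(E)$.
Fubini's theorem gives $(K*f)^\wedge=c\hat f$. From the pointwise bound
$\|K*f\|\le\|K\|*\|f\|$ and the scalar Young inequality we get
$\|K*f\|_{L^p}\le\|K\|_{L^1}\|f\|_{L^p}$. For a), take $p=1$ and $\hat f=d$. For
b), take $f=\partial^\alpha u$ with $u\in W_p^k(\T^n,E)$ and $|\alpha|\le k$.
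\end{proof}

\section{Dyadic estimates for toroidal symbols}

Let $\delta_1,\dots,\delta_n$ be the standard basis of $\Z^n$. We use the shifts
$\tau_\nu c:=c(\,\cdot+\delta_\nu)$ and the differences
$\Delta_\nu c:=\tau_\nu c-c$ and
$\Delta^\alpha:=\Delta_1^{\alpha_1}\cdots\Delta_n^{\alpha_n}$. In this section,
constants $C$ depend only on $n$ and on the indices of the symbol classes
involved.

\begin{definition}
Let $m\in\R$ and $\rho\in\N_0$. A function $c\colon\Z^n\to L(E)$ belongs to
$S^{m,\rho}$ if
\[ \|c\|_{S^{m,\rho}}:=\max_{|\alpha|\le\rho}\,\sup_{\bk\in\Z^n}
   \langle\bk\rangle^{|\alpha|-m}\|\Delta^\alpha c(\bk)\|<\infty. \]
\end{definition}

\begin{remark}
By definition,
\begin{equation}\label{eq:recursion}
  \|c\|_{S^{m,\rho+1}}
  =\max\big\{\|c\|_{S^{m,0}},\ \max_\nu\|\Delta_\nu c\|_{S^{m-1,\rho}}\big\}.
\end{equation}
A shift by $\delta_\nu$ changes $\langle\bk\rangle$ at most by a factor $2$, so
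$\tau_\nu$ is bounded on every $S^{m,\rho}$. Hence \eqref{eq:recursion} and the
product rule $\Delta_\nu(cd)=(\Delta_\nu c)d+(\tau_\nu c)\Delta_\nu d$ give, by
induction on $\rho$,
\begin{equation}\label{eq:product}
  \|cd\|_{S^{m+m',\rho}}\le C\|c\|_{S^{m,\rho}}\|d\|_{S^{m',\rho}}
  \quad(c\in S^{m,\rho},\ d\in S^{m',\rho}).
\end{equation}
\end{remark}

The only kernels we have to estimate directly are trigonometric polynomials.

\begin{lemma}\label{lem:kernel}
Let $N\ge1$ and $B\ge0$. Assume that $c\colon\Z^n\to L(E)$ vanishes for
$|\bk|>2N$ and satisfies
\[ \|c(\bk)\|\le B,\quad\|\Delta_\nu^{n+1}c(\bk)\|\le BN^{-n-1}
   \quad(\bk\in\Z^n,\ \nu=1,\dots,n). \]
Then $\|c\|_\FL\le CB$.
\end{lemma}

\begin{proof}
We have $c=\hat K$ for $K(x):=\sum_\bk e^{i\bk\cdot x}c(\bk)$, and shifting the
summation index gives
\[ (e^{-ix_\nu}-1)^{n+1}K(x)
   =\sum_{\bk\in\Z^n}e^{i\bk\cdot x}\Delta_\nu^{n+1}c(\bk). \]
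Each of these two sums has at most $CN^n$ non-zero terms. For
$x\in[-\pi,\pi]^n$, choose $\nu$ with $|x_\nu|$ maximal. Then
$|e^{-ix_\nu}-1|\ge\frac2\pi|x_\nu|\ge\frac{2}{\pi\sqrt n}|x|$, and therefore
\[ \|K(x)\|\le CBN^n\min\{1,|Nx|^{-n-1}\}. \]
The substitution $y=Nx$ shows that the integral of the right-hand side over
$\R^n$ is at most $CB$.
\end{proof}

We fix once and for all $\psi\in C^\infty(\R^n)$ with $\psi(\xi)=1$ for
$|\xi|\le1$ and $\psi(\xi)=0$ for $|\xi|\ge2$, and we put
\[ \psi_j(\bk):=\psi(2^{-j}\bk)\quad(j\in\N_0),\qquad \phi_0:=\psi_0,\qquad
   \phi_j:=\psi_j-\psi_{j-1}\quad(j\in\N). \]

\begin{proposition}\label{prop:dyadic}
a) For $m\in\R$, $c\in S^{m,n+1}$ and $j\in\N_0$ we have
\[ \|\psi_j\|_\FL\le C,\qquad\|\phi_jc\|_\FL\le C2^{jm}\|c\|_{S^{m,n+1}}. \]

b) Let $m>0$, $a\in S^{m,n+1}$ and $b\in S^{-m,n+1}$. Then $b\in\FL$ with
$\|b\|_\FL\le C\|b\|_{S^{-m,n+1}}$, and for all $J\in\N_0$
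\begin{align*}
  \|\psi_Ja\|_\FL&\le C2^{Jm}\|a\|_{S^{m,n+1}},\\
  \|(1-\psi_J)b\|_\FL&\le C2^{-Jm}\|b\|_{S^{-m,n+1}}.
\end{align*}
\end{proposition}

\begin{proof}
a) Let $|\alpha|\le n+1$. By the fundamental theorem of calculus,
$\Delta^\alpha\psi_j(\bk)$ is an average of values of
$\partial^\alpha[\psi(2^{-j}\,\cdot\,)]$. Thus
$|\Delta^\alpha\psi_j|\le C2^{-j|\alpha|}$, and Lemma~\ref{lem:kernel} with
$N=2^j$ gives the first estimate.

It also follows that $|\Delta^\alpha\phi_j|\le C2^{-j|\alpha|}$. On the support
of $\phi_j$ we have $2^{j-1}\le\langle\bk\rangle\le2^{j+2}$, so both
$\Delta^\alpha\phi_j(\bk)$ and $\Delta^\alpha(\phi_jc)(\bk)$ vanish unless
$C^{-1}2^j\le\langle\bk\rangle\le C2^j$. This shows first that
$\|\phi_j\|_{S^{0,n+1}}\le C$ and then, by \eqref{eq:product}, that
\[ \|\Delta^\alpha(\phi_jc)(\bk)\|\le C2^{j(m-|\alpha|)}\|c\|_{S^{m,n+1}}
   \quad(\bk\in\Z^n). \]
Now Lemma~\ref{lem:kernel} with $N=2^j$ gives the second estimate.

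b) Pointwise on $\Z^n$ we have
\[ b=\sum_{j\ge0}\phi_jb,\qquad\psi_Ja=\sum_{j=0}^J\phi_ja,\qquad
   (1-\psi_J)b=\sum_{j>J}\phi_jb. \]
By a) and $m>0$, these series converge absolutely in $\FL$, and the three
estimates follow by summing geometric series.
\end{proof}

\section{Analytic semigroups for parabolic symbols}

From now on, let $m>0$ and $\rho\in\N$ with $\rho\ge n+1$. We use the notion of
parabolicity from \cite{BDHN16}.

\begin{definition}\label{def:parabolic}
Let $\omega\ge0$ and $\kappa>0$. We say that $a\in S^{m,\rho}$ is parabolic with
constants $\omega,\kappa$ if $a(\bk)+\lambda$ is invertible in $L(E)$ and
\[ \|(a(\bk)+\lambda)^{-1}\|\le\kappa\,(1+|\bk|^2+|\lambda|^{2/m})^{-m/2} \]
whenever $\bk\in\Z^n$, $\Re\lambda\ge0$ and $|\bk|^2+|\lambda|^{2/m}\ge\omega^2$.
\end{definition}

Let $a$ be such a symbol, let $R>0$ with $R\ge\omega^m$, and set
\[ \Sigma_{\pi/2,R}:=\{\lambda\in\C:\Re\lambda\ge0,\ |\lambda|\ge R\}. \]
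For $\lambda\in\Sigma_{\pi/2,R}$, the inverse
$b_\lambda(\bk):=(a(\bk)+\lambda)^{-1}$ exists for every $\bk\in\Z^n$, and
\begin{equation}\label{eq:elliptic}
  \|b_\lambda\|_{S^{-m,0}}\le\kappa.
\end{equation}
We will use no other consequence of parabolicity. In the next two results, all
constants depend only on $n$, $m$, $\kappa$ and an upper bound for
$\|a\|_{S^{m,n+1}}$. The first is the usual statement on the inverse of an
elliptic symbol (compare the proof of Theorem~4.3 in \cite{BDHN16}).

\begin{lemma}\label{lem:inverse}
We have $\|b_\lambda\|_{S^{-m,n+1}}\le C$ for all $\lambda\in\Sigma_{\pi/2,R}$.
\end{lemma}

\begin{proof}
Since $\Delta_\nu(a+\lambda)=\Delta_\nu a$, we have
$\Delta_\nu b_\lambda=-(\tau_\nu b_\lambda)(\Delta_\nu a)b_\lambda$. If
$b_\lambda\in S^{-m,r}$ for some $r\in\{0,\dots,n\}$, then \eqref{eq:product}
yields
\[ \|\Delta_\nu b_\lambda\|_{S^{-m-1,r}}
   \le C\|a\|_{S^{m,r+1}}\|b_\lambda\|_{S^{-m,r}}^2 . \]
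In view of \eqref{eq:recursion}, the claim follows from \eqref{eq:elliptic} by
induction on $r$.
\end{proof}

We come to the central step, in which the decay in $\lambda$ is gained.

\begin{proposition}\label{prop:key}
There is a constant $M>0$ such that $b_\lambda\in\FL$ and
\[ |\lambda|\,\|b_\lambda\|_\FL\le M\quad(\lambda\in\Sigma_{\pi/2,R}). \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inverse} and Proposition~\ref{prop:dyadic}, we have
$b_\lambda\in\FL$, and the four quantities
\[ \|b_\lambda\|_\FL,\quad\|\psi_J\|_\FL,\quad2^{-Jm}\|\psi_Ja\|_\FL,\quad
   2^{Jm}\|(1-\psi_J)b_\lambda\|_\FL \]
are bounded by a constant $C_0>0$ for all $J\in\N_0$ and
$\lambda\in\Sigma_{\pi/2,R}$. We set $M:=2C_0+2^{m+2}C_0^2$. If $|\lambda|<2C_0$,
the first of these bounds already gives the assertion.

Let $|\lambda|\ge2C_0$. Multiplying $\lambda b_\lambda=1-ab_\lambda$ by $\psi_J$
and adding $\lambda(1-\psi_J)b_\lambda$ to both sides, we obtain
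\eqref{eq:identity}. With Lemma~\ref{lem:young} a), this gives
\begin{equation}\label{eq:absorb}
  |\lambda|\,\|b_\lambda\|_\FL
  \le C_0+C_02^{Jm}\|b_\lambda\|_\FL+C_02^{-Jm}|\lambda|.
\end{equation}
Choose $J\in\N_0$ such that
\[ C_02^{Jm}\le\tfrac12|\lambda|<C_02^{(J+1)m}. \]
Then the last term in \eqref{eq:absorb} is at most $2^{m+1}C_0^2$. The middle
term is at most $\frac12|\lambda|\,\|b_\lambda\|_\FL$, which is finite and can be
subtracted from both sides. Hence $|\lambda|\,\|b_\lambda\|_\FL\le M$.
\end{proof}

For $k\in\N_0$ and $p\in[1,\infty]$, the realization $A_{a,k}$ of $a$ in
$W_p^k(\T^n,E)$ is the restriction of $\op[a]$ to
\[ D(A_{a,k}):=\{u\in W_p^k(\T^n,E):\op[a]u\in W_p^k(\T^n,E)\}. \]
As in \cite{BDHN16}, analytic semigroups are not required to be strongly
continuous at $t=0$. We use the following criterion (see \cite{Lu95},
Propositions~2.1.11, 2.1.1 and 2.1.4). Let $A$ be a linear operator in a complex
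Banach space such that the resolvent set $\rho(-A)$ contains a half-plane
$\{\Re\lambda\ge R\}$, $R>0$, on which $\|\lambda(A+\lambda)^{-1}\|$ is bounded.
Then $-A$ generates an analytic semigroup, which is strongly continuous if $D(A)$
is dense.

We can now prove the main theorem of \cite{BDHN16}.

\begin{theorem}\label{thm:main}
Let $E$ be an arbitrary complex Banach space, $m>0$ and $\rho\ge n+1$, and let
$a\in S^{m,\rho}$ be parabolic with constants $\omega,\kappa$. Let $R>0$ with
$R\ge\omega^m$. Then for all $k\in\N_0$ and $p\in[1,\infty]$ we have
$\Sigma_{\pi/2,R}\subset\rho(-A_{a,k})$ and
\[ \|(A_{a,k}+\lambda)^{-1}\|_{L(W_p^k(\T^n,E))}\le\frac M{|\lambda|}
   \quad(\lambda\in\Sigma_{\pi/2,R}), \]
where $M$ depends only on $n$, $m$, $\kappa$ and an upper bound for
$\|a\|_{S^{m,n+1}}$. Consequently, $-A_{a,k}$ is the generator of an analytic
semigroup on $W_p^k(\T^n,E)$, which is strongly continuous for $p<\infty$.
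\end{theorem}

\begin{proof}
Let $X:=W_p^k(\T^n,E)$ and $\lambda\in\Sigma_{\pi/2,R}$. By
Proposition~\ref{prop:key} and Lemma~\ref{lem:young} b), the operator
$\op[b_\lambda]$ is bounded on $X$ with norm at most $M/|\lambda|$. On
$\mathscr D'(\T^n,E)$, it is the two-sided inverse of $\op[a]+\lambda$, so
$A_{a,k}+\lambda$ is injective. For $f\in X$, the function
$u:=\op[b_\lambda]f\in X$ satisfies $\op[a]u=f-\lambda u\in X$, that is,
$u\in D(A_{a,k})$ and $(A_{a,k}+\lambda)u=f$. Thus $A_{a,k}+\lambda$ is bijective
with inverse $\op[b_\lambda]|_X$. This proves the resolvent estimate, and the
criterion above applies.

Finally, $D(A_{a,k})$ contains all $E$-valued trigonometric polynomials. For
$p<\infty$ these are dense in $X$, because Fej\'er means converge in
$L^p(\T^n,E)$ and commute with derivatives.
\end{proof}

\begin{remark}
In particular, $M$ and $R$ can be chosen uniformly on bounded subsets of
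$S^{m,\rho}$ whose elements are parabolic with common constants. This is the form
of the estimate which is applied to non-autonomous Cauchy problems in
\cite{BDHN16}, Theorem~4.12. The pointwise kernel bound in \cite{BDHN16},
Lemma~4.8, is neither used nor reproved here.
\end{remark}

Although Besov spaces played no role above, the corresponding result
(\cite{BDHN16}, Corollary~4.4) follows from the same estimates. For $s\in\R$ and
$p,q\in[1,\infty]$, the space $B_{pq}^s(\T^n,E)$ is the Banach space of all
$u\in\mathscr D'(\T^n,E)$ for which the sequence
$(2^{js}\|\op[\phi_j]u\|_{L^p})_{j\in\N_0}$ lies in $\ell^q$, normed by the
$\ell^q$-norm of this sequence.

\begin{corollary}
Let $a$, $R$ and $M$ be as in Theorem~\ref{thm:main}, and let $A_a$ be the
operator $\op[a]$ in $B_{pq}^s(\T^n,E)$ with domain $B_{pq}^{s+m}(\T^n,E)$. Then
$\Sigma_{\pi/2,R}\subset\rho(-A_a)$ and $\|(A_a+\lambda)^{-1}\|\le M/|\lambda|$
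for $\lambda\in\Sigma_{\pi/2,R}$. Hence $-A_a$ generates an analytic semigroup.
\end{corollary}

\begin{proof}
With $\phi_{-1}:=0$ we have $\phi_j=(\phi_{j-1}+\phi_j+\phi_{j+1})\phi_j$. For
$c\in S^{\pm m,n+1}$, Proposition~\ref{prop:dyadic} a) and
Lemma~\ref{lem:young} b) therefore give
\[ \|\op[\phi_j]\op[c]u\|_{L^p}
   \le C2^{\pm jm}\|c\|_{S^{\pm m,n+1}}\|\op[\phi_j]u\|_{L^p}\quad(j\in\N_0). \]
Taking $c=a+\lambda$ and $c=b_\lambda$, we see that $\op[a]+\lambda$ is an
isomorphism from $B_{pq}^{s+m}(\T^n,E)$ onto $B_{pq}^s(\T^n,E)$ with inverse
$\op[b_\lambda]$. This inverse commutes with $\op[\phi_j]$ and has norm at most
$M/|\lambda|$ on $L^p(\T^n,E)$, hence also on $B_{pq}^s(\T^n,E)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Am97}
H.~Amann.
\newblock Operator-valued Fourier multipliers, vector-valued Besov spaces, and
applications.
\newblock {\em Math. Nachr.}, 186:5--56, 1997.

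\bibitem{Am01}
H.~Amann.
\newblock Elliptic operators with infinite-dimensional state spaces.
\newblock {\em J. Evol. Equ.}, 1:143--188, 2001.

\bibitem{AB02}
W.~Arendt and S.~Bu.
\newblock The operator-valued Marcinkiewicz multiplier theorem and maximal
regularity.
\newblock {\em Math. Z.}, 240:311--343, 2002.

\bibitem{BDH14}
B.~Barraza~Mart\'{\i}nez, R.~Denk, and J.~Hern\'andez~Monz\'on.
\newblock Pseudodifferential operators with non-regular operator-valued symbols.
\newblock {\em Manuscripta Math.}, 144:349--372, 2014.

\bibitem{BDHN16}
B.~Barraza~Mart\'{\i}nez, R.~Denk, J.~Hern\'andez~Monz\'on, and T.~Nau.
\newblock Generation of semigroups for vector-valued pseudodifferential operators
on the torus.
\newblock {\em J. Fourier Anal. Appl.}, 22:823--853, 2016.
\newblock arXiv:1504.04473.

\bibitem{BDHN18}
B.~Barraza~Mart\'{\i}nez, R.~Denk, J.~Hern\'andez~Monz\'on, and M.~Nendel.
\newblock Mapping properties for operator-valued pseudodifferential operators on
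toroidal Besov spaces.
\newblock arXiv:1706.07327, 2017.

\bibitem{Lu95}
A.~Lunardi.
\newblock {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}.
\newblock Birkh\"auser, Basel, 1995.

\bibitem{RT10}
M.~Ruzhansky and V.~Turunen.
\newblock {\em Pseudo-Differential Operators and Symmetries}.
\newblock Birkh\"auser, Basel, 2010.

\end{thebibliography}

\end{document}
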